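\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Proof}{\noindent{\it Proof:\ }\ }
\newcommand{\cqfd}{\ensuremath{\blacksquare}\medskip}
\newcommand{\ra}{\rightarrow}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\To}{\mathcal{T}}
\newcommand{\Yo}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Nil}{\mathrm{Nil}}
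\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{\bf On the topology of the deformed Hitchin morphism in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p$, Laszlo and Pauly deformed the Hitchin morphism of a curve over the affine line by means of $t$-connections. We show that this deformation is topologically trivial away from $p$: the moduli space is \'etale locally a product over the line, and the direct image of the constant sheaf is pulled back from the Hitchin base. In particular the $\ell$-adic homotopy type of the nilpotent cone, and of every other Hitchin fibre, does not depend on $t$. This holds for $\GL_r$ in every characteristic and for every reductive group with Coxeter number $h$ if $p>2h-2$. We determine exactly the degrees for which it holds; they include degree zero.
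\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$, a smooth projective connected curve $X$ of genus $g\geq 2$ over $k$, and a connected reductive group $G$. Let $M\ra\A^1$ be the moduli space of semi-stable $G$-bundles of degree $e$ with a $t$-connection. Its fibre $M_0$ parametrizes Higgs bundles and its fibre $M_1$ connections. For $G=\GL_r$ and $e=0$, Laszlo and Pauly \cite{LP}, working with stacks, extracted from the $p$-curvature a morphism
$$H:\ M\longrightarrow W\times\A^1$$
which deforms the Hitchin morphism. They proved that the nilpotent locus $\Nil=H^{-1}(\{0\}\times\A^1)$ is universally closed over $\A^1$, and they compared this with Simpson's theorem on the homotopy type of the complex character variety. Closedness gives a specialization map between the cohomology groups of $\Nil_0$ and $\Nil_1$, but it does not say whether this map is bijective.

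\bigskip\noindent
We prove that it is, and that the same holds over the whole Hitchin base. Suppose that $G=\GL_r$, with $p$ arbitrary, or that $p>2h_G-2$, where $h_G$ is the Coxeter number. Call $e$ admissible if $p$ divides $e/\gcd(r,e)$ in the first case, and if $e\in p\,\pi_1(G)$ in the second. Let $\Lambda=\Z/\ell^i$ with $\ell\neq p$, and let $q:W\times\A^1\ra W$ be the projection. We show (Theorem \ref{main}) that for admissible $e$ the space $M$ is \'etale locally a product over $\A^1$, and that
$$RH_*\Lambda\ \simeq\ q^*RH_{0*}\Lambda .$$
Both statements fail in every other degree. The second one also holds for the intersection complex and for the semi-stable stack. It follows (Corollary \ref{cor}) that all the inclusions
$$\Nil_0\ \subset\ \Nil\ \supset\ \Nil_1\ \subset\ M_1$$
are $\ell$-adic homotopy equivalences.

\bigskip\noindent
Let us describe what was known. The whole morphism $H$ is proper: this is due to Groechenig \cite{Gro} for $t=1$, to de Cataldo--Zhang \cite{dCZ1} and Langer \cite{Lan} over $\A^1$, and to Herrero--Zhang \cite{HZ1} for reductive groups. When $G=\GL_r$, $\gcd(r,e)=1$ and $p\mid e$, the space $M$ is smooth over $\A^1$, and de Cataldo--Zhang \cite{dCZ2} proved that specialization identifies the $\overline{\Q}_\ell$-cohomology rings of $M_0$ and $M_1$; see also \cite{dCMSZ}. This excludes degree zero as soon as $r>1$. For singular moduli spaces, \cite{dCGZ}, \cite{HZ2} and \cite{HZ3}, building on \cite{Gro} and \cite{CZ}, compare $M_1$ and its cohomology with the Higgs moduli space of degree $e/p$ on the Frobenius twist of $X$. That comparison, which we use, does not concern the limit $t\ra0$. Over $\mathbb{C}$, the local product structure of $M$ is a theorem of Simpson \cite{Sim}. Its proof uses harmonic metrics, and reduction modulo $p$ can only carry it to an unspecified range of large primes.

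\bigskip\noindent
The main step is an algebraic normal form for $t$-connections near a polystable Higgs bundle (Proposition \ref{normal}). The slice we use is modelled on the one of Crawley-Boevey \cite{CB} for quiver varieties in characteristic zero. The point is that the equations become exactly quadratic if bundles are deformed by transition functions which are polynomial in $z^{-1}$. No exponential is needed, and the automorphism group need not be linearly reductive. We do not treat groups other than $\GL_r$ when $p\leq 2h_G-2$.

\section{Notations}

\subsection{} We write $\fg$ for the Lie algebra of $G$ and $h_G$ for the largest Coxeter number of a simple factor of $G$. We are always in one of the two cases
\begin{center}
(I) $G=\GL_r$ and $p$ is arbitrary, \qquad (II) $p>2h_G-2$.
\end{center}
The degree of a $G$-bundle is an element of $\pi_1(G)$. In both cases this group has no $p$-torsion.

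\begin{definition}
A degree $e$ is admissible if $p$ divides $e/\gcd(r,e)$ in case (I), and if $e\in p\,\pi_1(G)$ in case (II).
\end{definition}

The two conditions agree when both cases apply. Degree zero is always admissible, and so is every degree if $G$ is semisimple.

\subsection{}\label{moduli} Let $\Co\ra\A^1$ be the stack of semi-stable $G$-bundles of degree $e$ on $X$ with a $t$-connection. Fibres over $t\in k$ carry the subscript $t$. Let $X'$ be the Frobenius twist of $X$ and $W$ the Hitchin base of $X'$, with its usual contracting action of $\Gm$. We use the following results, from \cite{LP}, \cite{Lan} and \cite{dCZ1} in case (I), and from Theorems 1 and 2 of \cite{HZ1} in case (II), where the adjoint representation has low height.

The stack $\Co$ is of finite type and has a quasi-projective adequate moduli space $\pi:\Co\ra M$. The $p$-curvature defines a proper morphism $H:M\ra W\times\A^1$. Multiplying the $t$-connection by $\lambda\in\Gm$ covers the map $(a,t)\mapsto(\lambda^p\cdot a,\lambda t)$. Up to a universal homeomorphism, $H_0$ is the Hitchin morphism of $X$ followed by the relative Frobenius of its base.

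A faithful representation of $G$ makes $\Co$ representable over a quasi-compact open substack of a stack of vector bundles. Hence $\Co=[Z/\Gamma]$ with $\Gamma=\SL_N$ for some $N$. The morphism $Z\ra M$ is affine (\cite{Alp} Theorem 4.3.1). So, locally on $M$, the morphism $\pi$ has the form $[\Spec B/\Gamma]\ra\Spec B^\Gamma$.

\subsection{}\label{twist} Suppose that $e=pd$. Let $\Co'$ be the stack of semi-stable $G$-Higgs bundles of degree $d$ on $X'$, with moduli space $M'$ and Hitchin morphism $H':M'\ra W$. By the main theorem of \cite{dCGZ} in case (I) and of \cite{HZ2} in case (II), $\Co_1$ is the twist of $\Co'$ by the stack $\To$ of very good splittings. This is a torsor under the neutral component of the Picard stack of symmetries of the Hitchin fibration. In particular $\To\ra W$ is smooth and surjective with geometrically connected fibres, and
\begin{equation}\label{eqtwist}
\To\times_W\Co_1\ \simeq\ \To\times_W\Co'\qquad\text{over }\To .
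\end{equation}

\subsection{} We fix a prime $\ell\neq p$ and put $\Lambda=\Z/\ell^i$ with $i\geq1$. We denote by $\IC$ the intersection complex with coefficients in $\Q_\ell$, shifted so that it is generically $\Q_\ell$ in degree $0$ on each irreducible component. A morphism is an {\it $\ell$-equivalence} if it induces an isomorphism on $H^*(-,\Z/\ell)$. For schemes this amounts to a weak equivalence of $\ell$-completed \'etale homotopy types \cite{AM}. A scheme over $\A^1$ is {\it \'etale locally a product} if each of its points has an \'etale neighbourhood with an \'etale $\A^1$-morphism to $S\times\A^1$, for some $k$-scheme $S$ of finite type.

\section{The stack of $t$-connections near a Higgs bundle}

In this section $(E,\phi)$ is a closed point of $\Co_0$. We denote by $L$ its automorphism group scheme, and by $\fl$ the Lie algebra of $L$, which consists of the global sections of $\ad E$ commuting with $\phi$.

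\subsection{} In case (I) let $V$ be the standard representation. In case (II) let $V=\fg\oplus\chi_1\oplus\dots\oplus\chi_s$, where the $\chi_i$ form a basis of the character group of $G$. The trace form $(\ ,\ )$ of $V$ is non-degenerate on $\fg$. In case (II) this holds because $\fg$ is the sum of its centre and of its derived algebra, and the Killing form of the latter is non-degenerate for $p>h_G$. So we have a $G$-invariant decomposition
\begin{equation}\label{pair}
\End V=\fg\oplus\fg^\perp .
\end{equation}
As in \cite{BR}, we send $\gamma\in G$ to the projection of $\gamma-1\in\End V$ to $\fg$. This map is equivariant for conjugation and \'etale at $1$. Let $\ex$ be its formal inverse. It is defined on $\fg\otimes I$ for any nilpotent ideal $I$ of a $k$-algebra. Being equivariant, it also makes sense for sections of $\ad E$. In case (I) it is $\ex(u)=1+u$.

\begin{lemma}\label{aut}
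The group $L$ is smooth and $L^0$ is reductive. There is an $L$-equivariant decomposition $E(V)=\bigoplus_S S\otimes E_S$, where $S$ runs over simple $L$-modules and the $E_S$ are vector bundles with trivial action.
\end{lemma}

\Proof In case (I) the Higgs bundle is polystable, $\fl$ is a product of matrix algebras and $L$ is its group of units, so the lemma is clear. Assume that we are in case (II).

The orbit $O\subset Z$ corresponding to $(E,\phi)$ is closed in an affine scheme. Hence $L^0_{\mathrm{red}}$ is reductive \cite{Ric2}. For smoothness we use Richardson's tangent space argument \cite{Ric1}. The family of $G$-Higgs bundles over $O$ is fppf locally constant. The associated family of vector Higgs bundles is then \'etale locally constant, because $\Aut(E(V),\phi)$ is smooth. So its Kodaira--Spencer map is zero. By \eqref{pair}, the deformation complex of $(E,\phi)$ is a direct summand of that of $(E(V),\phi)$. Hence the Kodaira--Spencer map of the first family is zero too. This means that every tangent vector to $O$ lifts to $\Gamma$. The orbit map is therefore smooth, and so is $L$.

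We now use three results of Serre (\cite{Ser} \S5), valid for $p>2h_G-2$. There is a $G$-equivariant morphism $(s,u)\mapsto u^s$, defined for $s\in\A^1$ and $u\in G$ unipotent, with $\Ad(u^s)=\sum_{i<p}\binom{s}{i}(\Ad u-1)^i$. A closed subgroup which is stable under these operations and has reductive neutral component is $G$-completely reducible. A $G$-completely reducible subgroup acts semisimply on $\fg$.

For $y\in X(k)$ let $L_y$ be the image of $L$ in $\Aut(E_y)\simeq G$. A unipotent element of $L_y$ lifts to a unipotent $u\in L$. This $u$ is unipotent in each fibre, so $u^s$ is an automorphism of $E$. It fixes $\phi$, by the formula for $\Ad(u^s)$. Thus $L_y$ is stable under Serre's operations, and $L$ acts semisimply on the fibre $E(V)_y$. The sections of $E(V)$ over an affine open set form a rational $L$-module, and each finite-dimensional submodule embeds in a finite sum of fibres. So this module is semisimple, and we take its isotypic decomposition. \cqfd

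\subsection{} Choose a point of $X$ with formal coordinate $z$, and let $U$ be its complement.

\begin{lemma}\label{triv}
(i) There is a trivialization of $E$ over $k[[z]]$ in which $L$ acts by constant elements of $G$.

(ii) There is an $L$-invariant connection $\nabla^0$ on $E|_U$.

(iii) Write $\nabla^0=\mathrm{d}+\theta$ over $k((z))$ in this trivialization, and put $c(a)=\Res\,(a,\theta)$ for $a\in\fl$. If $e$ is admissible, then $c=0$.
\end{lemma}

\Proof (i) In an arbitrary trivialization, $L$ acts by some $\rho:L\ra G(k[[z]])$, with constant term $\rho_0$. By Lemma \ref{aut} there is $b\in1+z\End(V)[[z]]$ with $\rho(l)\,b\,\rho_0(l)^{-1}=b$ for all $l\in L$. By \eqref{pair} we can write uniquely $b=\gamma(1+y)$, with $\gamma\in G(k[[z]])$, $\gamma(0)=1$ and $y\in z\fg^\perp[[z]]$. Uniqueness gives $\rho(l)\gamma\rho_0(l)^{-1}=\gamma$. We change the trivialization by $\gamma$.

(ii) Since $U$ is affine, the bundles $E_S|_U$ have connections. They give an invariant connection on $E(V)|_U$. We pull its connection form back to $E|_U$ and project it to $\fg$ by \eqref{pair}.

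(iii) The form $c$ is $L$-invariant, so it vanishes on the root spaces of $L^0$. It remains to evaluate it on the derivative $a$ of a cocharacter $\lambda$ of $L$. Let $E(V)=\bigoplus_j E(V)_j$ be the decomposition by weights of $\lambda$. It is preserved by $\nabla^0$, and the residue theorem gives
$$c(a)=-\sum_j j\deg E(V)_j\quad\text{in }k.$$
In case (I), each non-zero $E(V)_j$ is a direct summand of a semi-stable Higgs bundle, so it has slope $e/r$. Its degree is then a multiple of $e/\gcd(r,e)$, hence of $p$. In case (II), the line bundles $E(\chi_i)$ have degree divisible by $p$. Moreover $\sum_j j\deg(\ad E)_j=0$, by the semi-stability inequalities for the two $\phi$-invariant parabolic reductions defined by $\lambda$ and $\lambda^{-1}$. \cqfd

\subsection{} We put
$$A=\fg((z)),\qquad A_+=\fg[[z]],\qquad A_U=H^0(U,\ad E)\subset A,$$
and we denote by $\Omega$, $\Omega_+$, $\Omega_U$ the corresponding spaces of $1$-forms. By a {\it submodule} we mean a sub-bimodule over the semisimple algebra $\fl$ in case (I), and an $L$-submodule in case (II). In any subquotient of $A$ or $\Omega$, every submodule has a complementary submodule. In case (II) this follows from Lemmas \ref{aut} and \ref{triv}(i). In both cases submodules are $L$-stable.

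The pairing $\langle a,\eta\rangle=\Res\,(a,\eta)$ on $A\times\Omega$ induces Serre duality. The operator $\delta=[\phi,-]$ induces maps
$$\delta^i:\ H^i(X,\ad E)\ra H^i(X,\ad E\otimes\omega_X)\qquad(i=0,1),$$
which are transposes of each other up to sign, and $\ker\delta^0=\fl$. Choose a submodule
$$Q\subset z^{-1}\fg[z^{-1}]$$
which maps isomorphically onto $H^1(X,\ad E)=A/(A_U+A_+)$. Write it as a sum of submodules $Q=Q'\oplus Q''$ with $Q'=\ker\delta^1$. By duality we get isomorphisms
\begin{equation}\label{dual}
H^0(X,\ad E\otimes\omega_X)\simeq Q^*,\qquad \mathrm{im}\,\delta^0\simeq Q''^*,\qquad \mathrm{coker}\,\delta^1\simeq\fl^* .
\end{equation}
Let $\mu:Q'\oplus Q'^*\ra\fl^*$ be the moment map $\mu(u,\xi)(a)=\xi([u,a])$, and consider the affine $L$-scheme
$$Y=\{(y,t)\in(Q'\oplus Q'^*)\times\A^1\ :\ \mu(y)+tc=0\}.$$
A {\it test ring} is a local $k$-algebra $R$ of finite dimension, with maximal ideal $\fm$. The next statement holds in every degree.

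\begin{proposition}\label{normal}
For a test ring $R$, the groupoid of $R$-points of $\Co$ supported at $(E,\phi)$ is equivalent to the groupoid of $R$-points of $[Y/L]$ supported at the origin. The equivalence is functorial in $R$ and preserves $t$.
\end{proposition}

\Proof We shall use the following form of the inverse function theorem. Let $P,P'$ be vector spaces of any dimension. Let $f:P\otimes\fm\ra P'\otimes\fm$ be a map, defined compatibly over all quotients of $R$. Suppose that there is a linear map $f^{\rm lin}:P\ra P'$ such that, over each quotient, $f(v+w)=f(v)+f^{\rm lin}(w)$ whenever $\fm w=0$. If $f^{\rm lin}$ is bijective, then so is $f$, by induction on the length of $R$.

\medskip
{\it Step 1: coordinates.} Fix $t\in\fm$ and put $\phi_t=\phi+t\theta$. To a pair $(u,\alpha)\in(A\oplus\Omega_U)\otimes\fm$ we attach the bundle obtained by gluing the constant family $E|_U\otimes R$ to the trivial bundle over $R[[z]]$ by means of $\gamma=\ex(u)$ (see \cite{BL}). We give it the $t$-connection $t\nabla^0+\phi+\alpha$ over $U$. In the trivialization over $R[[z]]$ the connection form is
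$$\beta=\Ad(\gamma^{-1})(\phi_t+\alpha)+t\,\gamma^{-1}\mathrm{d}\gamma .$$
We obtain an $R$-point of $\Co$ exactly when $\beta\in\Omega_+\otimes R$. Every $R$-point supported at $(E,\phi)$ with parameter $t$ arises in this way, since deformations of a bundle over an affine scheme are trivial. Let $\mathcal{G}(R)$ be the group of pairs of gauge transformations, over $U\otimes R$ and over $R[[z]]$, which reduce modulo $\fm$ to one and the same element of $L(k)$. It acts on the set of all pairs $(u,\alpha)$, and this action describes the isomorphisms between $R$-points.

Let $D_u$ be the derivative of $\ex$, defined by $\ex(u+\varepsilon v)=(1+\varepsilon D_uv)\ex(u)$ with $\varepsilon^2=0$. Let $D_u^*$ be its adjoint for $(\ ,\ )$. Differentiating the equivariance of $\ex$ gives
\begin{equation}\label{equiv}
\Ad(\gamma)a-a=D_u[u,a].
\end{equation}
We put
$$\xi=D_u^*(\phi_t+\alpha)-\phi_t\ \in\ \Omega\otimes\fm .$$
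As functions of $(u,\alpha)$, the forms $\beta$ and $\xi$ have linear parts $\alpha+\delta u$ and $\alpha+\kappa(u)$, for some linear map $\kappa$. By Lemma \ref{triv}, the subgroup $L(R)\subset\mathcal{G}(R)$ acts on $u$, $\alpha$, $\beta$ and $\xi$ by the adjoint action.

\medskip
{\it Step 2: a slice.} Let $\Sigma$ be the set of pairs with $u\in Q\otimes\fm$ and $\langle Q'',\xi\rangle=0$. It is stable under $L(R)$. Choose a complement $C$ of the diagonal copy of $\fl$ in $A_U\oplus A_+$. Since $L$ is smooth, every element of $\mathcal{G}(R)$ is uniquely a product $l\cdot\ex(v)$, with $l\in L(R)$ and $v\in C\otimes\fm$.

We claim that each pair is moved into $\Sigma$ by exactly one $\ex(v)$. The linear part of the equations for $v$ is the restriction to $C$ of
$$A_U\oplus A_+\ra A/Q\oplus Q''^*,\qquad(a,b)\mapsto\big(a-b,\ (-\delta a+\kappa(a-b))|_{Q''}\big).$$
The first component is onto, and its kernel is the diagonal copy of $H^0(X,\ad E)$. On this kernel the second component is $a\mapsto-\delta a|_{Q''}$, which by \eqref{dual} is onto with kernel $\fl$. So the restriction to $C$ is bijective, and the claim follows.

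Thus $\Sigma$ meets every orbit, and an element of $\mathcal{G}(R)$ which sends some point of $\Sigma$ into $\Sigma$ lies in $L(R)$. The groupoid we want is therefore the quotient of $\{(u,\alpha)\in\Sigma:\beta\in\Omega_+\otimes R\}$ by $L(R)$.

\medskip
{\it Step 3: elimination.} Let $\fl^\perp$ be the kernel of $\Omega/\Omega_+\ra\fl^*$. It is a submodule, so there is an $L$-equivariant projection $\varpi:\Omega/\Omega_+\ra\fl^\perp$. The form $\beta$ is regular if and only if $\varpi\beta=0$ and $\langle\fl,\beta\rangle=0$. Write $u=u'+u''$ according to $Q=Q'\oplus Q''$, and consider the $L(R)$-equivariant map
$$(Q\oplus\Omega_U)\otimes\fm\ra(Q'\oplus Q^*\oplus\fl^\perp)\otimes\fm,\qquad(u,\alpha)\mapsto(u',\ \xi|_Q,\ \varpi\beta).$$
The class of $\alpha+\delta u$ always lies in $\fl^\perp$, so the linear part is
$$(u,\alpha)\mapsto\big(u',\ (\alpha+\kappa(u))|_Q,\ \alpha+\delta u\big).$$
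This linear map is bijective. Indeed, by \eqref{dual} the class in $H^1(X,\ad E\otimes\omega_X)$ of an element of $\fl^\perp$ is $\delta^1u''$ for a unique $u''$. So the first and third components can be prescribed freely, and they determine $u$. They also determine $\alpha$ up to $H^0(X,\ad E\otimes\omega_X)\simeq Q^*$, and this ambiguity corresponds exactly to the second component. Consequently $(u,\alpha)\mapsto y=(u',\xi|_{Q'})$ is an equivariant bijection
$$\{(u,\alpha)\in\Sigma:\varpi\beta=0\}\ \stackrel{\sim}{\longrightarrow}\ (Q'\oplus Q'^*)\otimes\fm .$$

{\it Step 4: the remaining equation.} Let $(u,\alpha)\in\Sigma$ and $a\in\fl$. Then $\gamma\in G(R[z^{-1}])$, so $\gamma^{-1}\mathrm{d}\gamma$ has no residue. As $a$ is constant, $\langle a,\gamma^{-1}\mathrm{d}\gamma\rangle=0$. By \eqref{equiv},
$$\langle a,\beta\rangle=\langle\Ad(\gamma)a,\phi_t+\alpha\rangle=\langle a,\phi_t+\alpha\rangle+\langle[u,a],\xi+\phi_t\rangle .$$
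The form $(a,\phi+\alpha)$ is regular on $U$, so the first term equals $tc(a)$. We have $\langle[u,a],\phi_t\rangle=0$, because $a$ commutes with $\phi_t$. Finally $[u'',a]\in Q''\otimes\fm$ is orthogonal to $\xi$. Hence
$$\langle a,\beta\rangle=tc(a)+\mu(y)(a),$$
and the condition $\langle\fl,\beta\rangle=0$ is the equation of $Y$. \cqfd

\section{The moduli space of $t$-connections}

\subsection{} Taking invariants is not exact in characteristic $p$, so the passage from $\Co$ to $M$ needs an argument. The next lemma is a form of the theorem on formal functions; compare \cite{AHL}.

\begin{lemma}\label{formal}
Let $\Yo=[\Spec B/\Gamma]$, with $B$ of finite type over $k$. Let $y$ be a closed point of $\Yo$ with smooth stabilizer. For a test ring $R$, let $\Yo_y(R)$ be the set of isomorphism classes of $R$-points supported at $y$. Then the completion of $B^\Gamma$ at the image of $y$ is the ring of natural transformations $\Yo_y(R)\ra R$.
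\end{lemma}

\Proof Let $I$ be the ideal of the closed orbit, and $\Yo_n=[\Spec(B/I^n)/\Gamma]$. Cut $\Spec(B/I^n)$ by lifts of local parameters of the orbit at one of its points, and localize there. We get the spectrum $T_n$ of a test ring. Since the orbit map is smooth, $T_n\ra\Yo_n$ is smooth and surjective. A natural transformation gives a function on $T_n$. Its two pull-backs to $T_n\times_{\Yo_n}T_n$ agree on all points with values in test rings, so they are equal. The function therefore descends to $\Yo_n$. Every element of $\Yo_y(R)$ lifts to some $T_n$, so the ring of natural transformations is $\varprojlim(B/I^n)^\Gamma$.

Put $J_n=(I^n)^\Gamma$. The algebra $\bigoplus J_n$ is finitely generated, so the $J_n$ define the same topology as the powers of the maximal ideal $J_1$. We have exact sequences
$$0\ra B^\Gamma/J_n\ra(B/I^n)^\Gamma\ra P_n\ra0,\qquad P_n=\ker\big(H^1(\Gamma,I^n)\ra H^1(\Gamma,B)\big).$$
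For a finitely generated $\Gamma$-algebra, each cohomology group is a finite module over the invariants (\cite{vdK} Theorem 10.5). We apply this to $\bigoplus I^n$. It shows that $\bigoplus P_n$ is generated over $\bigoplus J_n$ in degrees at most some $n_0$. So $P_{n+n_0}$ is spanned by classes of multiples of elements of $J_n$, and $P_{n+n_0}\ra P_n$ is zero. Hence $\varprojlim B^\Gamma/J_n=\varprojlim(B/I^n)^\Gamma$. \cqfd

\begin{proposition}\label{local}
Let $x\in M_0$ be the image of $(E,\phi)$. Then $(M,x)$ and $(Y/\!/L,0)$ have a common \'etale neighbourhood over $\A^1$. If $e$ is admissible, then $M$ is \'etale locally a product, and the vanishing cycles at $t=0$ of $\Lambda_M$, of $\IC_M$ and of $\Lambda_\Co$ are zero.
\end{proposition}

\Proof By Lemma \ref{aut}, the stack $[Y/L]$ is a quotient of an affine scheme by a special linear group containing $L$. So Lemma \ref{formal} applies to both stacks of Proposition \ref{normal}. The complete local rings of $M$ at $x$ and of $Y/\!/L$ at $0$ are thus isomorphic over $k[[t]]$, and we conclude by Artin approximation (\cite{Art} Corollary 2.6).

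Let $e$ be admissible. Then $c=0$, so $Y=\mu^{-1}(0)\times\A^1$. Over $\Gm$, scaling makes $M$ a product. Hence $M$ is \'etale locally a product. On a product $S\times\A^1$, a complex pulled back from $S$ has no vanishing cycles (\cite{Del} Corollaire 2.16). This applies to $\Lambda$ and to $\IC$.

The complete local rings of $Z$ at a point above $(E,\phi)$ and of $Y$ at $0$ are versal rings of the same deformation problem. So they become isomorphic over $k[[t]]$ after adjoining variables. By Artin approximation again, $\Lambda_Z$ has no vanishing cycles in a neighbourhood of each closed orbit of $Z_0$. Every orbit contains a closed orbit in its closure, so the translates of these neighbourhoods cover $Z_0$. \cqfd

\subsection{} The following lemma is needed only for the statements on stacks. Its proof is an approximation by proper maps, in the manner of \cite{DM}. See \cite{Kin} for characteristic zero.

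\begin{lemma}\label{bc}
The proper base change theorem holds for $\pi:\Co\ra M$, and for its base changes, for all bounded below complexes of $\Lambda$-modules.
\end{lemma}

\Proof We may assume that $\Co=[\Spec B/\Gamma]$ and consider a single sheaf $F$. For $m>N$, let $P$ be the product of the projective space of $N\times m$ matrices and of the flag variety of $\Gamma$. Polarize it by $\mathcal{O}(1)$ and by a strictly dominant rational weight $\lambda$. We apply the relative Hilbert--Mumford criterion \cite{GHH} to $\Spec B\times P$.

Consider the fan in the cocharacter space of the diagonal torus which is cut out by the roots and by the weights of a finite-dimensional module generating $B$. The cocharacters along which a given point of $\Spec B$ has a limit form a union of cones of this fan. On each cone, the Hilbert--Mumford function of a point of $P$ is linear, of the form $\pm\chi\pm w\lambda$, with $\chi$ a weight of $k^N$ and $w$ in the Weyl group. For general $\lambda$, none of these finitely many forms vanishes on a ray of the fan. Then every semi-stable point is stable. For small $\lambda$, every point whose matrix has rank $N$ is stable. We take $\lambda$ small and general.

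Let $\bar f:[(\Spec B\times P)/\Gamma]\ra\Co$ be the projection and $f$ its restriction to the stable locus. Then $\pi f$ is proper with finite diagonal, so it satisfies base change. The morphism $\bar f$ is smooth, and the unstable locus has codimension greater than $m-N$ in each of its fibres. So the cone of $R\bar f_*\bar f^*F\ra Rf_*f^*F$ lies in degrees at least $2(m-N)$, before and after any base change. Finally $\bar f$ is an iterated projective bundle, so $F$ is a direct summand of $R\bar f_*\bar f^*F$, compatibly with base change. Letting $m$ grow proves the lemma in each degree. \cqfd

\section{The fibres of $H$}

Recall that $q:W\times\A^1\ra W$ is the projection. We say that a bounded below complex $K$ on $W\times\A^1$ is {\it constant along $\A^1$} if $q^*Rq_*K\ra K$ is an isomorphism. Since $Rq_*q^*=\mathrm{id}$, this holds as soon as all cohomology sheaves of $K$ are pulled back from $W$. It implies that the restriction maps $Rq_*K\ra K|_{W\times\{t\}}$ are isomorphisms. Our main result is

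\begin{theorem}\label{main}
In cases (I) and (II), the following conditions are equivalent.

(a) The degree $e$ is admissible.

(b) The space $M$ is \'etale locally a product over $\A^1$.

(c) The complex $RH_*\Lambda$ is constant along $\A^1$.

\noindent If they hold, then $RH_*\IC_M$ and $R(H\pi)_*\Lambda$ are also constant along $\A^1$.
\end{theorem}

\begin{remark}\rm
Condition (c) fails for $\ell=p$. Take $G=\Gm$, $e=0$ and $X$ ordinary. The forgetful map $\Nil\ra\mathrm{Pic}^0(X)$ is a universal homeomorphism on $\Nil_0$. On $\Nil_1$ it is the Verschiebung, which kills the non-zero group $H^1(\mathrm{Pic}^0(X),\Z/p)$.
\end{remark}

Let $K$ be any of the three complexes in the theorem. We first study it away from $t=0$.

\begin{lemma}\label{generic}
Suppose that $e=pd$, and let $K'$ be the corresponding complex on $W$ for Higgs bundles of degree $d$ on $X'$. Then $\Ho^iK\simeq q^*\Ho^iK'$ over $W\times\Gm$, for every $i$.
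\end{lemma}

\noindent{\it Proof of the lemma:} Put $K_1=K|_{W\times\{1\}}$. We compare it with $K'$ as in \cite{dCGZ} and \cite{HZ2}. Adequate moduli spaces, intersection complexes and direct images commute with smooth base change. So by \eqref{eqtwist} the sheaves $\Ho^iK_1$ and $\Ho^iK'$ have isomorphic pull-backs to $\To$. Pull-back of sheaves along a smooth surjection with geometrically connected fibres is fully faithful. Hence $\Ho^iK_1\simeq\Ho^iK'$.

By scaling, the restriction of $K$ to $W\times\Gm$ is the pull-back of $K_1$ under $(a,t)\mapsto t^{-p}\cdot a$. But $\Ho^iK'$ is $\Gm$-equivariant, because Higgs fields can be scaled. So its pull-back under this map is isomorphic to $q^*\Ho^iK'$. \cqfd

\noindent{\it Proof of the theorem:} Proposition \ref{local} shows that (a) implies (b).

The space $M_0$ is not empty. So either of (b) and (c) implies that $M_1$ is not empty. A line bundle with a connection has degree divisible by $p$, and $\pi_1(G)$ has no $p$-torsion. Applying this to the characters of $G$, we see that each of the three conditions implies $e=pd$ for some $d$. We assume this from now on.

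Suppose that (b) holds, and let $K=RH_*\Lambda$. Write $\Psi$ for nearby cycles at $t=0$. Since $H$ is proper and $\Lambda_M$ has no vanishing cycles, the map $K|_{t=0}\ra\Psi K$ is an isomorphism. By Lemma \ref{generic}, $\Psi(\Ho^iK)$ is the sheaf $\Ho^iK'$, placed in degree $0$. It follows that $\Ho^i(\Psi K)=\Psi(\Ho^iK)$. Let $j$ be the inclusion of $W\times\Gm$. We have shown that the composite
$$(\Ho^iK)|_{t=0}\ra(j_*j^*\Ho^iK)|_{t=0}\ra\Psi(\Ho^iK)$$
is an isomorphism. The second arrow is one as well, again by Lemma \ref{generic}. Therefore $\Ho^iK=j_*j^*\Ho^iK\simeq q^*\Ho^iK'$, which proves (c).

Under (a), the same argument applies to $RH_*\IC_M$ by Proposition \ref{local}. It also applies to $R(H\pi)_*\Lambda$, since by Lemma \ref{bc} the functor $R(H\pi)_*$ commutes with nearby cycles.

\medskip
It remains to show that (c) fails if $e=pd$ is not admissible. This can occur only in case (I). Put $m=\gcd(r,e)$. Then $p\nmid e/m$, so $p\mid m$. The integer $r_1=r/m$ thus satisfies
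$$0<r_1<r,\qquad r_1e/r\in\Z,\qquad r_1d/r\notin\Z .$$
Put $r_2=r-r_1$. In rank $s$ the Hitchin base has dimension $s^2(g-1)+1$, which exceeds the dimension of the set of reducible polynomials. So we can choose distinct integral spectral curves $C_1,C_2$ over $X'$, of degrees $r_1,r_2$. Their intersection number is $\nu=r_1r_2(2g-2)\geq2$. Let $a\in W$ correspond to $C_1\cup C_2$, and let $n$ be the arithmetic genus of this curve.

Consider the Hitchin fibre $F_f$ over $a$ in the moduli space of Higgs bundles of degree $f$ on $X'$. Its strictly semi-stable points come from pairs of sheaves on $C_1$ and $C_2$, and form a set of dimension at most $n-\nu+1<n$. In the stable locus, line bundles on $C_1\cup C_2$ are dense, because the singularities are planar \cite{MRV}. For such a line bundle, let $b$ be the degree of the direct image on $X'$ of its restriction to $C_1$. The stability condition is
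$$b-\nu<r_1f/r<b .$$
Each integer $b$ satisfying it gives one irreducible component of dimension $n$. Hence $H^{2n}(F_f,\Lambda)$ has rank $\nu-1$ for $f=e$, and rank $\nu$ for $f=d$. By (\ref{moduli}), $H^{-1}(a,0)$ has the same \'etale topos as $F_e$. By Lemma \ref{generic}, $H^{-1}(a,1)$ has the cohomology of $F_d$. So the stalks of $R^{2n}H_*\Lambda$ at $(a,0)$ and $(a,1)$ have different ranks. \cqfd

\begin{corollary}\label{cor}
Let $e$ be admissible and let $t\in k$.

(i) For every closed subscheme $S\subset W$, the inclusion of $H^{-1}(S\times\{t\})$ in $H^{-1}(S\times\A^1)$ is an $\ell$-equivalence.

(ii) The inclusion $\Nil_t\subset M_t$ is an $\ell$-equivalence.

(iii) Both statements also hold for the inverse images in the stack $\Co$.

(iv) There is a canonical isomorphism $RH_{t*}\IC_{M_t}\simeq RH_{0*}\IC_{M_0}$. Thus the intersection cohomology of $M_t$, with its perverse filtration, is independent of $t$.
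\end{corollary}

\Proof Assertion (i) follows from the theorem by proper base change. So does (iv), because the local product structure gives $\IC_M|_{M_t}=\IC_{M_t}$.

For (ii) we must compare the cohomology of $K|_{W\times\{t\}}$ with its stalk at $0\in W$. Its cohomology sheaves $\Ho^iK'$ are $\Gm$-equivariant, so it suffices to recall the usual proof that $R\Gamma(W,F)=F_0$ for an equivariant sheaf $F$. We may assume that $F_0=0$. The action extends to a map $\sigma:W\times\A^1\ra W$, and $\sigma^*F=j_!j^*q^*F$. This sheaf has no cohomology, by homotopy invariance. The identity of $R\Gamma(W,F)$ factors through $R\Gamma(W\times\A^1,\sigma^*F)$, so $R\Gamma(W,F)=0$.

For (iii) we repeat these arguments with $K=R(H\pi)_*\Lambda$, using Lemma \ref{bc} in place of proper base change. \cqfd

\begin{remark}\rm
For $G=\GL_r$, $e=0$ and $S=\{0\}$, assertion (iii) concerns the stack $\mathcal{N}ilp^{ss}_r(r,X)$ of \cite{LP}. It does not extend to their substacks of smaller exponent of nilpotence. For example, in rank $2$ the locus of vanishing $p$-curvature meets $t=1$ in the stack of semi-stable bundles on $X'$, but it meets $t=0$ in the whole nilpotent cone, because the $p$-curvature of a Higgs field $\phi$ is $\phi^p$. The moduli spaces of these two fibres have different numbers of components of maximal dimension, so the analogue of (i) is false.
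\end{remark}

\begin{thebibliography}{dCMSZ}

\bibitem[Alp]{Alp} J. Alper, {\it Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. 1 (2014), 489--531.

\bibitem[AHL]{AHL} J. Alper, J. Hall, D. B. Lim, {\it Coherently complete algebraic stacks in positive characteristic}, preprint, 2023.

\bibitem[Art]{Art} M. Artin, {\it Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[AM]{AM} M. Artin, B. Mazur, {\it Etale homotopy}, Lecture Notes in Math. 100, Springer, 1969.

\bibitem[BR]{BR} P. Bardsley, R. W. Richardson, {\it \'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. 51 (1985), 295--317.

\bibitem[BL]{BL} A. Beauville, Y. Laszlo, {\it Un lemme de descente}, C. R. Acad. Sci. Paris 320 (1995), 335--340.

\bibitem[CZ]{CZ} T.-H. Chen, X. Zhu, {\it Non-abelian Hodge theory for algebraic curves in characteristic $p$}, Geom. Funct. Anal. 25 (2015), 1706--1733.

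\bibitem[CB]{CB} W. Crawley-Boevey, {\it Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. 325 (2003), 55--79.

\bibitem[DM]{DM} B. Davison, S. Meinhardt, {\it Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. 221 (2020), 777--871.

\bibitem[dCGZ]{dCGZ} M. A. de Cataldo, M. Groechenig, S. Zhang, {\it The de Rham stack and the variety of very good splittings of a curve}, arXiv:2211.09630.

\bibitem[dCMSZ]{dCMSZ} M. A. de Cataldo, D. Maulik, J. Shen, S. Zhang, {\it Cohomology of the moduli of Higgs bundles on a curve via positive characteristic}, arXiv:2105.03043.

\bibitem[dCZ1]{dCZ1} M. A. de Cataldo, S. Zhang, {\it Projective completion of moduli of $t$-connections on curves in positive and mixed characteristic}, arXiv:2104.12209.

\bibitem[dCZ2]{dCZ2} M. A. de Cataldo, S. Zhang, {\it A cohomological non abelian Hodge theorem in positive characteristic}, arXiv:2104.12970.

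\bibitem[Del]{Del} P. Deligne, {\it Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[Gro]{Gro} M. Groechenig, {\it Moduli of flat connections in positive characteristic}, Math. Res. Lett. 23 (2016), 989--1047.

\bibitem[GHH]{GHH} M. Gulbrandsen, L. Halle, K. Hulek, {\it A relative Hilbert--Mumford criterion}, Manuscripta Math. 148 (2015), 283--301.

\bibitem[HZ1]{HZ1} A. Fernandez Herrero, S. Zhang, {\it Meromorphic Hodge moduli spaces for reductive groups in arbitrary characteristic}, arXiv:2307.16755.

\bibitem[HZ2]{HZ2} A. Fernandez Herrero, S. Zhang, {\it Semistable non abelian Hodge theorem in positive characteristic}, arXiv:2310.09923.

\bibitem[HZ3]{HZ3} A. Fernandez Herrero, S. Zhang, {\it Topology of $\Gm$-actions and applications to the moduli of Higgs bundles}, arXiv:2408.03275.

\bibitem[Kin]{Kin} T. Kinjo, {\it Decomposition theorem for good moduli morphisms}, preprint, 2024.

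\bibitem[Lan]{Lan} A. Langer, {\it Moduli spaces of semistable modules over Lie algebroids}, arXiv:2107.03128.

\bibitem[LP]{LP} Y. Laszlo, C. Pauly, {\it On the Hitchin morphism in positive characteristic}, Internat. Math. Res. Notices (2001), 129--143.

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta, F. Viviani, {\it Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017), 5341--5402.

\bibitem[Ri1]{Ric1} R. W. Richardson, {\it Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem[Ri2]{Ric2} R. W. Richardson, {\it Affine coset spaces of reductive algebraic groups}, Bull. London Math. Soc. 9 (1977), 38--41.

\bibitem[Ser]{Ser} J.-P. Serre, {\it Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, exp. 932, Ast\'erisque 299 (2005), 195--217.

\bibitem[Sim]{Sim} C. Simpson, {\it The Hodge filtration on nonabelian cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 217--281.

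\bibitem[vdK]{vdK} W. van der Kallen, {\it Good Grosshans filtration in a family}, arXiv:1109.5822.

\end{thebibliography}

\end{document}
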